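# Detection of synchronization from univariate data contaminated by the driving signal

Claude

*Autonomous unpublished manuscript*

**Abstract.** We present a method that detects synchronization of an oscillator by a frequency-swept force from one time series, when the force is unknown and also leaks into the measurement. The method removes the best-fitting chirp from each of a sequence of windows and follows the autocovariance of the remainder. For oscillators with internal noise, we prove that changes of the autocovariance conditioned on the driving phase are recovered with error of order $(1+\sigma^2)/\sqrt T$, where $T$ is the record length and $\sigma$ is the measurement noise amplitude. No method attains a smaller order of error under leakage, even if it is given the driving signal. For a phase oscillator, the method decides whether a synchronization tongue of any order $n:m$ exists. Without internal noise, and given bounds on the sweep, it recovers the locking interval.

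## I. INTRODUCTION

Synchronization of a self-sustained oscillator is normally established by comparing its phase with that of the external force [1]. Two difficulties arise in experiments. Often only one signal is recorded, and the force may reach the sensor by a path that bypasses the oscillator. We call the second effect leakage.

Living systems present both difficulties. Respiration drives the slow oscillations of blood pressure, but it also modulates the heart rate from which those oscillations are extracted [2,3]. In the brain, entrainment of a rhythm is hard to separate from a superposed evoked response [4].

The two difficulties have mostly been treated separately. Univariate methods use return times [5], phase slips and suppressed phase diffusion [6], or the scaling of phase fluctuations [7]. They require the extracted times or phases to represent the oscillator itself. Methods designed against signal mixing use two signals [3,8]. The simulations of Ref. [9] show that mixing lowers the noise tolerance even of the phase lag index of Ref. [8].

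Hramov, Koronovskii, Ponomarenko, and Prokhorov [2] proposed a univariate method for a force with varying frequency. They compute the wavelet phase $\varphi_0(t)$ at the basic time scale and identify synchronization with monotone variation of $\varphi_0(t+\tau)-\varphi_0(t)$. They demonstrate robustness to noise by examples. As shown below, leakage produces the same variation with no coupling at all.

In this paper we treat both difficulties together. Our starting idea is known from experiments with repeated stimuli: an additive response leaves the variance across trials unchanged, whereas phase resetting reduces it [10,11]. A related precaution is to track the intrinsic spectral peak rather than the stimulus peak [12]. Fitting local chirps [13], separating nonstationary oscillations from dependent noise [14], and estimating variances or autocovariances under an unknown mean [15,16] are also established techniques.

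Our contribution is to prove that a single sweep suffices, with neither repetitions nor a record of the force, and that the resulting accuracy is of optimal order even among bivariate methods. We know of no earlier synchronization test with these guarantees. All results are analytical.

Section II describes the method. Section III derives its error for a general noisy oscillator and a matching lower bound. Section IV treats $n:m$ synchronization with and without internal noise. Section V gives conclusions and limitations.

## II. METHOD DESCRIPTION

Let the sampling step be the unit of time, and let the force have phase and frequency

$$\Phi(t)=TF(t/T),\qquad \omega_d(t)=F'(t/T),\qquad 0\le t\le T. \tag{1}$$

The function $F\in C^3[0,1]$ is unknown and satisfies $F'>0$ and $F''>0$. The record is

$$x_j=h(y(j))+\ell(\Phi(j),j/T)+\sigma\xi_j,\qquad j=0,\dots,T-1. \tag{2}$$

Here $y$ is the oscillator state and $h$ is an unknown, smooth, nonconstant observable. The leakage $\ell(\alpha,s)$ is an unknown function that is $2\pi$-periodic in $\alpha$, so its gain, phase lag, and waveform may all change during the sweep. Let $B$ bound $\ell$, its first nine $\alpha$-derivatives, and its Lipschitz constant in $s$.

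The noise $\xi$ is a stationary Gaussian sequence independent of $y$. It has zero mean, unit variance, bounded spectral density, and unknown autocorrelation $\rho(\tau)$.

To see the effect of leakage on the wavelet phase, take the uncoupled signal $x=A\cos\omega_0t+B\cos\Phi(t)$. The Morlet transform at the scale $s_0$ has gain $G(\omega)=\exp[-(s_0\omega-2\pi)^2/2]$. Substituting $\Phi(t+u)=\Phi(t)+\omega_d(t)u+O(u^2/T)$ into the transform gives, away from the ends of the record,

$$W(s_0,t)\propto G(\omega_d)e^{i\Phi(t)}[1+\zeta(t)],\qquad |\zeta|\le\frac{2A/B+e^{-2\pi^2}+O(1/T)}{G(\omega_d)}.$$

Wherever $|\zeta|\le\zeta_0<1$, the difference $\varphi_0(t+\tau)-\varphi_0(t)$ equals $\Phi(t+\tau)-\Phi(t)$ to within $2\arcsin\zeta_0$. This is the behavior that Eq. (5) of Ref. [2] attributes to synchronization.

We therefore discard the component that follows the force and examine what is left. Put

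$$L=\lceil T^{4/7}\rceil,\qquad M=\lceil T^{1/28}\rceil,$$

and divide the record into windows of $L$ samples, dropping any remainder. In each window consider the $T^4$ trial phases

$$\chi(u)=\nu u+\gamma u^2,\qquad u=0,\dots,L-1,\qquad \nu,\gamma\in\frac{2\pi}{T^2}\{0,\dots,T^2-1\}.$$

Let $P_\chi$ be the orthogonal projector in $\mathbb R^L$ onto the trigonometric polynomials in $\chi$ of degree at most $M$. In the window $I$, choose $\hat\chi$ to minimize $\|x-P_\chi x\|$ and calculate

$$z=x-P_{\hat\chi}x,\qquad V_I(\tau)=\frac1{L-\tau}\sum_{u=0}^{L-\tau-1}z_uz_{u+\tau}, \tag{3}$$

where the shift $\tau\ge0$ is a fixed integer. For a run $J$ of consecutive windows, $V_J$ denotes the mean of their values $V_I$. The mean over all windows is $V_{\rm all}$.

Let $J_k$ consist of the first $k$ windows. The method reports that the force acts on the oscillator when

$$\max_k\frac{kL}{T}\,\bigl|V_{J_k}(\tau)-V_{\rm all}(\tau)\bigr|>V_{\rm all}(0)\,\frac{\ln T}{\sqrt T}. \tag{4}$$

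This rule requires no knowledge of the basic frequency, the sweep, the leakage, or the noise level. The degree of locking is read from $V_J(0)$, as explained in Sec. IV.

## III. METHOD APPLICATION TO A DRIVEN OSCILLATOR WITH INTERNAL NOISE

### A. Model

Let $y$ lie on a torus of any dimension and obey

$$dy=H(y,\Phi(t))\,dt+\sqrt{2D}\,dw,\qquad D>0. \tag{5}$$

Here $w$ is a standard Wiener process, and $H$ is smooth and $2\pi$-periodic in $\Phi$. The initial state is arbitrary. The coupling need not be weak, and the sweep may cross several tongues.

Write $\mathbb E_{\alpha,\omega}$ for expectation in the steady regime driven since $t=-\infty$ by the phase $\alpha+\omega t$. Its existence is shown below. Define

$$\mu(\alpha,\omega)=\mathbb E_{\alpha,\omega}h(y(0)),\qquad v(\alpha,\omega,\tau)={\rm Cov}_{\alpha,\omega}\bigl[h(y(0)),h(y(\tau))\bigr],$$

$$\bar v(\omega,\tau)=\frac1{2\pi}\int_0^{2\pi}v(\alpha,\omega,\tau)\,d\alpha. \tag{6}$$

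Thus $\bar v(\omega,0)$ is the oscillator power that is not determined by the driving phase. This quantity is bivariate by definition, and it does not involve $\ell$. If $H$ does not depend on $\Phi$, then $\bar v$ does not depend on $\omega$.

In this section the positive constants $C$ and $c$ may depend on $D$, $F$, $\tau$, the functions $H$ and $h$, and the spectral bound of $\xi$. They do not depend on $T$, $B$, or $\sigma$. Upper bounds involve $H$ and $h$ only through bounds on them and finitely many derivatives. We take $T$ sufficiently large.

### B. Results

*Loss of memory.* Let $Q(y,\cdot)$ be the transition law of Eq. (5) over one time unit, for any driving phase. Let $Q_0$ be the same law with $H=0$. It has a density at least $p_0>0$ with respect to normalized volume. Girsanov's formula and the Cauchy–Schwarz inequality give, for any measurable set $E$,

$$Q(y,E)\ge Q_0(y,E)^2\exp(-\|H\|_\infty^2/2D).$$

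Either $E$ or its complement has volume at least $1/2$. Hence

$$|Q(y,E)-Q(y',E)|\le\kappa:=1-\tfrac14p_0^2\exp(-\|H\|_\infty^2/2D)<1. \tag{7}$$

Each step thus contracts total variation distance by the factor $\kappa$. In particular, the steady regime exists and is unique.

Let $f_j$ be functions of $(y(j),y(j+\tau))$ with $|f_j|\le a_j$, and reveal the states one at a time. Revealing $y(k)$ changes the conditional mean of $f_j$ by at most $2a_j\kappa^{j-k}$ for $j\ge k$, by at most $2a_j$ for $k-\tau\le j<k$, and not at all otherwise. Hoeffding's lemma for these martingale increments and Young's convolution inequality give the standard bound

$$\mathbb E\exp\sum_j(f_j-\mathbb Ef_j)\le\exp\Bigl(C\sum_ja_j^2\Bigr). \tag{8}$$

*Slow variation.* If two drifts differ by at most $\eta$ during a time $t$, Girsanov's formula bounds the relative entropy of the two path laws, started from the same state, by

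$$\eta^2t/4D. \tag{9}$$

By Pinsker's inequality, the corresponding one-step laws differ in total variation by at most $C\eta$.

The true phase differs from $\Phi(j)+\omega_d(j)(t-j)$ by at most $C(t-j)^2/T$. Replace the true transition laws one at a time by those for this linear phase. By Eq. (7), the step $k$ units before $j$ contributes at most $Ck^2\kappa^{k-1}/T$. The steps from $j$ to $j+\tau$ contribute $C/T$, and the initial state contributes $\kappa^j$. Therefore

$$\begin{aligned}\mathbb Eh(y(j))&=\mu(\Phi(j),\omega_d(j))+O(T^{-1}+\kappa^j),\\ {\rm Cov}[h(y(j)),h(y(j+\tau))]&=v(\Phi(j),\omega_d(j),\tau)+O(T^{-1}+\kappa^j).\end{aligned} \tag{10}$$

The same replacement, applied to the phases $\alpha+\omega t$ and $\alpha+\omega't$, shows that the steady law is Lipschitz in $\omega$ in total variation.

A time shift by $t$ in the steady regime replaces $\alpha$ by $\alpha+\omega t$. For smooth $f$, Itô's formula then gives

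$$\omega\,\partial_\alpha\mathbb E_{\alpha,\omega}f(y(0),\alpha)=\mathbb E_{\alpha,\omega}\bigl[(\omega\partial_\alpha+H\cdot\nabla+D\nabla^2)f\bigr](y(0),\alpha).$$

Iterate this identity with $f=h$, with $f=\mathbb E[h(y(\tau))\mid y(0)=y]$, and with their product. These functions are smooth in $(y,\alpha,\omega)$, because solutions of Eq. (5) depend smoothly on initial data and parameters. It follows that every $\alpha$-derivative of $\mu$ and $v$ is bounded and Lipschitz in $\omega$ over the swept range.

*Approximation of the mean.* Put $g=\mathbb Ex$ and $r=x-g$. The leakage enters only $g$. In a window starting at $t_0$, Taylor's formula and rounding to the grid give a trial phase $\chi_*$ with

$$\Phi(t_0+u)=\Phi(t_0)+\chi_*(u)+O(L^3/T^2)\pmod{2\pi}.$$

Freeze the slow arguments of $\mu+\ell$ at $t_0$ and truncate its Fourier series at degree $M$. By Eq. (10), this approximates $g_j$ with error at most

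$$C(1+B)(L^3/T^2+L/T+M^{-8})+C\kappa^j\le C(1+B)T^{-2/7}+C\kappa^j.$$

Squaring and summing over the window gives

$$\varepsilon^2:=\|g-P_{\chi_*}g\|^2\le C(1+B^2). \tag{11}$$

*Cost of the unknown force.* Equation (8) and the spectral bound on $\xi$ imply $\mathbb Ee^{\langle a,r\rangle}\le e^{\Gamma\|a\|^2/2}$ for all vectors $a$, where $\Gamma=C(1+\sigma^2)$. Let $\Pi$ be a fixed orthogonal projector of rank $k$. Averaging over a Gaussian vector $a$ with covariance $\Pi/2\Gamma$ gives

$$\mathbb E\exp(\|\Pi r\|^2/4\Gamma)\le2^{k/2}. \tag{12}$$

Let $U$ be the symmetric matrix with $\langle z,Uz\rangle=\sum_uz_uz_{u+\tau}$. Since $\|U\|\le1$, Eq. (12) also holds with $Ur$ in place of $r$.

Let $\Pi_\chi$ project onto the span of $g$ and the range of $P_\chi$. This projector is nonrandom and has rank at most $2M+2$. There are at most $T^5$ pairs of a window and a trial phase, and $\ln T\le CM$. By Markov's inequality and a union bound, with probability at least $1-e^{-\lambda}$ all pairs satisfy

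$$\|\Pi_\chi r\|^2,\ \|\Pi_\chi Ur\|^2\le S:=C\Gamma(M+\lambda).$$

Write $z=r+d$, where $d=g-P_{\hat\chi}x$ lies in the range of $\Pi_{\hat\chi}$. The choice of $\hat\chi$ implies $\|r+d\|\le\|r+g-P_{\chi_*}g\|$. Expanding the squares, we obtain

$$\|d\|^2-2\|d\|\sqrt S\le\varepsilon^2+2\varepsilon\sqrt S.$$

Thus $\|d\|\le\varepsilon+2\sqrt S$, and

$$|\langle z,Uz\rangle-\langle r,Ur\rangle|\le2\|d\|\sqrt S+\|d\|^2\le C\bigl[(1+\sigma^2)(M+\lambda)+B^2\bigr]. \tag{13}$$

For fixed $B$, $\sigma$, and $\lambda$, fitting the chirp instead of subtracting the exact mean changes $V_J$ by $O(T^{-15/28})=o(T^{-1/2})$. The argument does not require $\hat\chi$ to be close to the true phase, so it also applies when $g$ is weak or absent.

*Averaging.* Let $J$ contain $N$ samples, and let $1\le\lambda\le T^{1/7}$. Consider $\sum r_jr_{j+\tau}$ over pairs lying in a common window of $J$. With probability at least $1-Ce^{-\lambda}$, its three parts deviate from their means as follows.

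- The oscillator part deviates by at most $C\sqrt{N\lambda}$, by Eq. (8).
- The mixed part is, given $y$, a centered Gaussian variable with variance at most $C\sigma^2N$. It deviates by at most $C\sigma\sqrt{N\lambda}$.
- The noise part is a quadratic form in $N$ independent standard Gaussian variables, with eigenvalues at most $C\sigma^2$ in modulus. By Bernstein's inequality it deviates by at most $C\sigma^2(\sqrt{N\lambda}+\lambda)$.

The mean of $r_jr_{j+\tau}$ is $\sigma^2\rho(\tau)$ plus the covariance in Eq. (10). Restoring the omitted indices changes the average of $v$ by $O(1/L)$.

To replace $v$ by $\bar v$ we use van der Corput's estimate (Ref. [17], Theorem 2.2). If $0<\eta\le|f''|\le a\eta$ on an interval of length $N\ge1$, then the sum over its integers satisfies

$$\Bigl|\sum_je^{if(j)}\Bigr|\le C\bigl(aN\eta^{1/2}+\eta^{-1/2}\bigr). \tag{14}$$

For $k\ne0$, all partial sums of $e^{ik\Phi(j)}$ are therefore $O(\sqrt{|k|T})$. The $k$th Fourier coefficient of $v$ in $\alpha$ and its Lipschitz constant in $\omega$ are $O(k^{-2})$. Summation by parts gives $|\sum_{j\in J}(v-\bar v)|\le C\sqrt T$.

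Since $(M+\lambda)/L\le C\sqrt{\lambda/T}$, these estimates and Eq. (13) prove the main error bound.

**Result 1.** *For any run $J$ containing $N$ samples and any $1\le\lambda\le T^{1/7}$, with probability at least $1-Ce^{-\lambda}$,*

$$\Bigl|V_J(\tau)-\sigma^2\rho(\tau)-\frac1N\sum_{j\in J}\bar v(\omega_d(j),\tau)\Bigr|\le C\Bigl[(1+\sigma^2)\frac{\sqrt{\lambda T}}{N}+\frac{B^2}{T^{4/7}}\Bigr]. \tag{15}$$

The unknown term $\sigma^2\rho(\tau)$ cancels when two runs are compared. Leakage of any fixed strength, and even leakage growing as $B=T^{1/28}$, leaves the order of the error unchanged.

Now let $B\le T^{1/28}$ and apply Eq. (15) to all $J_k$ with $\lambda=2\ln T$. The steady law has full support and $h$ is nonconstant, so $\bar v(\omega,0)\ge c$ and $V_{\rm all}(0)$ is of order $1+\sigma^2$.

If $\bar v(\cdot,\tau)$ is constant, the left side of Eq. (4) is at most $C(1+\sigma^2)\sqrt{\ln T/T}$, which is below the threshold. Otherwise it is, up to an error of that order,

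$$\max_{0\le s\le1}\Bigl|\int_0^s\bar v(F'(s'),\tau)\,ds'-s\int_0^1\bar v(F'(s'),\tau)\,ds'\Bigr|>0.$$

This establishes the behavior of the test.

**Result 2.** *Let $B\le T^{1/28}$. For an uncoupled oscillator, test (4) gives a false detection with probability $O(1/T)$, whatever the value of $\sigma$. If $\bar v(\cdot,\tau)$ is nonconstant over the sweep and $\sigma^2\ln T=o(\sqrt T)$, the test misses the interaction with probability $O(1/T)$.*

### C. Influence of noise and comparison with bivariate methods

We now allow any competing method to know $\Phi(t)$ exactly, and we take $\xi$ to be white. Let $\Lambda$ be the difference between the averages of $\bar v(\cdot,\tau)$ over two fixed fractions of the sweep. Take an uncoupled field $H_0$, for which $\Lambda=0$, and any field $H_1$ with $\Lambda\ne0$. Section IV supplies such fields.

Consider the family of models with fields $(1-a)H_0+aH_1$, observables $bh$, where $a,b\in[0,1]$, and leakage bounded by a sufficiently large constant. The constant in Eq. (15) is uniform over this family.

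For $a=0$ or $a=1$, choose the admissible leakage $\ell=-b\mu(\alpha,F'(s))$, with $\mu$ calculated for that field. Then $x=bf+\sigma\xi$, where the $f_j$ are bounded and $\sum_j|\mathbb Ef_j|\le C$ by Eq. (10).

We apply the second-moment method [18]. Let $\mathcal R$ be the likelihood ratio of this record against pure noise, and let $f'$ be an independent copy of $f$. Gaussian integration, followed by Eq. (8) conditionally on $f'$, gives

$$\mathbb E_{\rm noise}\mathcal R^2=\mathbb E\exp\frac{b^2\langle f,f'\rangle}{\sigma^2}\le\exp\Bigl(\frac{Cb^2}{\sigma^2}+\frac{Cb^4T}{\sigma^4}\Bigr). \tag{16}$$

The total variation distance from pure noise is at most $\frac12(\mathbb E_{\rm noise}\mathcal R^2-1)^{1/2}$. For $b=1$ and $\sigma^4/T\to\infty$, the distance between the coupled and uncoupled records therefore tends to zero.

For general $\sigma>0$, choose $b^2=\min(1,c\sigma^2/\sqrt T)$ with $c$ small. The two laws are then within distance $1/2$, while their values of $\Lambda$ differ by a constant multiple of $b^2$.

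For small $\sigma$ we need a second pair. Put $b=1$ and $\ell=0$, and divide the range of $a$ into $\lceil C\sqrt T\rceil$ equal steps. By Eq. (9) and Pinsker's inequality, neighboring laws are within distance $1/2$. For at least one neighboring pair, the values of $\Lambda$ differ by at least $c/\sqrt T$.

If two laws are within distance $1/2$, then under one of them any estimate errs by at least half the difference of their parameters with probability at least $1/4$. We have thus proved the following.

**Result 3.** *For every estimate of $\Lambda$, including those that use the exact driving phase, there is a model in this family for which the error is at least*

$$c\min\{1,(1+\sigma^2)/\sqrt T\}$$

*with probability at least $1/4$. If $\sigma/T^{1/4}\to\infty$, no test distinguishes $H_0$ from $H_1$ under unknown leakage asymptotically better than guessing, even when $h$ is known.*

Hence Eq. (15) has the optimal order throughout the range where estimation is possible. The noise amplitude tolerated by test (4) is optimal up to a factor $\sqrt{\ln T}$.

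## IV. INVESTIGATION OF $n:m$ SYNCHRONIZATION IN A PHASE OSCILLATOR

### A. Model

Near the resonance $\omega_d\approx(n/m)\omega_0$, the standard phase model [1] is

$$d\varphi=[\omega_0+q(\theta)]\,dt+\sqrt{2D}\,dw,\qquad\theta=\varphi-\frac mn\Phi. \tag{17}$$

The coupling function $q$ is smooth and has period $2\pi/n$. Its mean is absorbed into $\omega_0$. The Adler equation used in Ref. [2] is the case $n=m=1$, $D=0$, with sinusoidal $q$.

With the detuning $\delta=(m/n)\omega_d-\omega_0$, the synchronization tongue is $\min q\le\delta\le\max q$. It has positive width exactly when $q\not\equiv0$. We take $h=\sum_lh_le^{il\varphi}$ to be a trigonometric polynomial with $h_1\ne0$, and assume $0<\omega_0<\pi$.

### B. Results in the presence of internal noise

At fixed $\delta$, the stationary density of $\theta$ is

$$p_\delta(\theta)\propto\int_0^{2\pi}\exp\Bigl\{\frac1D\int_\theta^{\theta+u}[\delta-q(\theta')]\,d\theta'\Bigr\}du.$$

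Put $R_l=\mathbb Ee^{il\theta}$, so that $|R_n|$ is the usual $n:m$ synchronization index. Averaging over the driving phase removes products of unequal harmonics in Eq. (6). Hence

$$\bar v(\omega,\tau)=\sum_{l\ne0}|h_l|^2\Bigl[\mathbb Ee^{il[\varphi(\tau)-\varphi(0)]}-|R_l|^2e^{ilm\omega\tau/n}\Bigr], \tag{18}$$

and in particular

$$\bar v(\omega,0)=\sum_{l\ne0}|h_l|^2(1-|R_l|^2). \tag{19}$$

For $h=A\cos\varphi$ and $1:1$ locking, the drop of $V_J(0)$ below its free-running value estimates the average of $A^2|R_1|^2/2$. Thus one contaminated record measures the bivariate synchronization index, up to this calibration.

It remains to show that no tongue escapes test (4). Expression (18) is real analytic in $\delta$ on the whole line. Indeed, $p_\delta$ is analytic, and for a given initial value Girsanov's formula makes the mean of a bounded functional of the path $\theta$ on $[0,\tau]$ entire in $\delta$. It therefore suffices to show that the expression is nonconstant as $\delta\to\infty$.

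Let $f$ be smooth and periodic with zero mean, and let $\tilde f$ be its zero-mean antiderivative. Itô's formula gives

$$\delta\int_0^tf(\theta)\,dt'=\tilde f(\theta_0)-\tilde f(\theta_t)+\int_0^t(fq+Df')(\theta)\,dt'+\sqrt{2D}\int_0^tf(\theta)\,dw. \tag{20}$$

Taking stationary expectations shows that $\mathbb Ef(\theta_0)=O(1/\delta)$, uniformly over translates of $f$. In particular, $R_l=O(1/\delta)$ for $l\ne0$. Taking $f=q$ shows that $X_t=\int_0^tq(\theta)\,dt'$ has $L^2$ norm $O(1/\delta)$ for $t\le\tau$.

Put $Y=\exp[il\sqrt{2D}\,w(\tau)]$. We have $\theta_t=\theta_0-\delta t+\sqrt{2D}\,w(t)+X_t$, where $\theta_0$ is independent of $w$. Dropping $X_t$ and conditioning on $w$ gives

$$\mathbb E[Yf(\theta_t)]=O(1/\delta),\qquad0\le t\le\tau,$$

for every zero-mean $f$. The Itô isometry also gives

$$\mathbb E\Bigl[Y\int_0^\tau q(\theta)\,dw\Bigr]=il\sqrt{2D}\int_0^\tau\mathbb E[Yq(\theta_t)]\,dt=O(1/\delta).$$

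Multiply Eq. (20), with $f=q$ and $t=\tau$, by $Y$ and take expectations. At leading order only the mean $\langle q^2\rangle$ of $q^2$ over a period remains:

$$\delta\,\mathbb E[YX_\tau]=\tau\langle q^2\rangle e^{-l^2D\tau}+O(1/\delta).$$

Since $e^{il[\varphi(\tau)-\varphi(0)]}=e^{il\omega_0\tau}Ye^{ilX_\tau}$, Eq. (18) becomes

$$\bar v={\rm const}-\frac{2\tau\langle q^2\rangle}{\delta}K(\tau)+O(\delta^{-2}),\qquad K(\tau)=\sum_{l\ge1}l|h_l|^2e^{-l^2D\tau}\sin l\omega_0\tau. \tag{21}$$

For sinusoidal $h$ we have $K(1)\ne0$. In general, the term $l=1$ dominates along any sequence $\tau\to\infty$ on which $|\sin\omega_0\tau|$ is bounded below. Such a sequence exists because $|\sin\omega_0\tau|+|\sin\omega_0(\tau+1)|\ge\sin\omega_0$. Hence $K(\tau)\ne0$ for some $\tau$, and this choice does not depend on $q$, $n$, or $m$.

A nonconstant analytic function is nonconstant on every interval, so Result 2 applies.

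**Result 4.** *Let $D>0$, $K(\tau)\ne0$, $B\le T^{1/28}$, and $\sigma^2\ln T=o(\sqrt T)$. For every order $n:m$ and every fixed coupling function, test (4) decides whether the tongue has positive width, with error probability $O(1/T)$.*

### C. Results in the absence of internal noise

For $D=0$, a free oscillation is itself a chirp with zero sweep rate, so the trial phases must be restricted. Put $\Psi=\Phi/n$. Let $B$ and $\sigma$ be fixed. Let $M$ now be a fixed integer such that $h(m\alpha+\theta)$ and $\ell(n\alpha,s)$ are trigonometric polynomials in $\alpha$ of degree at most $M$.

Suppose that numbers $\beta_\pm$, $\nu_0$, and $\Delta$ are known such that, for all $t$ and $\theta$,

$$\begin{gathered}\beta_-<T\Psi''<\beta_+,\qquad|\Psi'-\nu_0|<\Delta,\qquad|q(\theta)-\delta(t)|\le\Delta,\\ M(\beta_+-\beta_-)<\beta_-,\qquad(4M+1)\Delta<\nu_0\le\frac{2\pi}{2M+1}.\end{gathered} \tag{22}$$

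For $M=1$, these conditions describe a narrow-band, adequately sampled sweep whose rate is known to within a factor of two. We retain only trial phases with $\beta_-\le T\chi''\le\beta_+$ and $|\chi'-\nu_0|\le\Delta$ throughout the window. For large $T$ they include the approximation $\chi_*$ to $\Psi$.

*Removal of measurement noise.* Let $x^0$ be the record without measurement noise, and put $\mathcal E_I=\min_\chi\|(1-P_\chi)x^0\|^2$. For each $\chi$,

$$\|(1-P_\chi)x\|^2=\|(1-P_\chi)x^0\|^2+2\sigma\langle(1-P_\chi)x^0,\xi\rangle+\sigma^2\|\xi\|^2-\sigma^2\|P_\chi\xi\|^2.$$

Since $x^0$ is bounded, the Gaussian estimates of Sec. III B and a union bound show that, with probability tending to one, all windows satisfy

$$V_I(0)=\sigma^2+\mathcal E_I/L+O\bigl(\sqrt{\ln T/L}\bigr). \tag{23}$$

*Inside the tongue.* We have $\dot\theta=q(\theta)-\delta(t)$. At each zero of $\dot\theta$, $\ddot\theta=-\dot\delta<0$, so $\dot\theta$ changes sign at most once. While $\min q<\delta<\max q$, the phase cannot increase through a global minimum of $q$ or decrease through a global maximum. Its total variation during the passage is therefore at most $4\pi$.

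In all but $O(T^{1/14})$ windows of the passage, $\theta$ thus varies by at most $T^{-1/14}$. Approximating $x^0$ in those windows by a trigonometric polynomial in $\chi_*$ gives $\mathcal E_I/L=O(T^{-1/7})$.

*Outside the tongue.* Let $\delta$ stay a fixed distance from the tongue. The constants below may depend on this distance. With angular brackets denoting the mean over a period, define

$$\Omega(\delta)=\langle(q-\delta)^{-1}\rangle^{-1},\qquad\psi(\theta,\delta)=\Omega\int_0^\theta\frac{d\theta'}{q(\theta')-\delta}.$$

The map $\theta\mapsto\psi$ is a diffeomorphism of the circle, and $\dot\psi=\Omega(\delta(t))+O(1/T)$. Also $|\Omega|\le\Delta$, and the Cauchy–Schwarz inequality gives

$$\Omega'(\delta)=-\frac{\langle(q-\delta)^{-2}\rangle}{\langle(q-\delta)^{-1}\rangle^2}\le-1. \tag{24}$$

The beat frequency thus changes at least as fast as the detuning. This will prevent the fit from absorbing an unlocked oscillation.

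In a window starting at $t_0$, put $\tilde\psi(t)=\psi(t_0)+\int_{t_0}^t\Omega\,dt'$. Then $\beta_-\le T|\tilde\psi''|\le C$. At the detuning $\delta(t_0)$, expand $e^{il\theta}=\sum_kc_{lk}e^{ik\psi}$. The coefficients decay faster than any power of $k$, and $\sum_k|c_{lk}|^2=1$. The coefficient $c_{l0}=R_l$ is the time average of $e^{il\theta}$ at this detuning. We can write

$$x^0=g+r,\qquad r=\sum_l\sum_{k\ne0}h_lc_{lk}e^{i(lm\Psi+k\tilde\psi)}.$$

Here $g$ is within $O(L/T)$, at every sample, of a bounded trigonometric polynomial of degree $M$ in $\Psi$. As in Eq. (11), $\|g-P_{\chi_*}g\|\le C$.

Let each of $\chi_1,\chi_2$ be either $\Psi$ or a retained trial phase. For $|p|,|p'|\le M$, put $f=p\chi_1-p'\chi_2+k\tilde\psi$. We claim that, unless $p=p'$ and $k=0$,

$$\Bigl|\sum_{j\in I}e^{if(j)}\Bigr|\le C(1+|k|)\sqrt T. \tag{25}$$

To prove this, put $\beta_*=\beta_--M(\beta_+-\beta_-)>0$ and note that $T|f''|\le C(1+|k|)$. There are three cases.

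1. If $p=p'$ and $k\ne0$, then $T|f''|\ge\beta_*$, and Eq. (14) applies.
2. If $|k|\ge2M+2$, then $T|f''|\ge(2M+2)\beta_--2M\beta_+=2\beta_*$, and Eq. (14) applies again.
3. If $p\ne p'$ and $|k|\le2M+1$, then $|f'-(p-p')\nu_0|\le(4M+1)\Delta$. By Eq. (22), $f'$ stays a fixed distance from $2\pi\mathbb Z$. Its total variation is $O(L/T)$, so summation by parts bounds the sum by a constant.

Equation (25) shows that the Gram matrix of the vectors $e^{ip\chi}$ is $L$ times the identity, up to $O(\sqrt T)=o(L)$. Summing Eq. (25) against the rapidly decaying coefficients gives, uniformly in $\chi$,

$$\|P_\chi r\|\le C\sqrt{T/L},\qquad|\langle g,r\rangle|\le C\sqrt T,\qquad\|r\|^2=L\bar v+O(\sqrt T),$$

where $\bar v$ is given by Eq. (19).

Since $\|g\|\le C\sqrt L$, every retained $\chi$ satisfies $\|P_\chi x^0\|^2\le\|g\|^2+C\sqrt T$. The phase $\chi_*$ satisfies $\|P_{\chi_*}x^0\|^2\ge\|g\|^2-C\sqrt T$. Consequently,

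$$\mathcal E_I=\|x^0\|^2-\max_\chi\|P_\chi x^0\|^2=L\bar v+O(\sqrt T).$$

Together with Eq. (23), this gives

$$V_I(0)=\sigma^2+\sum_{l\ne0}|h_l|^2(1-|R_l|^2)+O(T^{-1/14}). \tag{26}$$

Outside the tongue, $\theta$ has a density proportional to $|q-\delta|^{-1}$, so $|R_1|<1$. The sum in Eq. (26) is therefore positive and continuous in $\delta$. Windows within a detuning $\eta$ of the boundaries occupy only $O(\eta T+L)$ samples, and $\eta$ is arbitrary.

If $q\equiv0$, the same calculation holds in every window with $\psi=\theta$, $\Omega=-\delta$, and $R_l=0$. We arrive at the last result.

**Result 5.** *Let $D=0$ and let conditions (22) hold. Mark the windows with $V_I(0)<\sigma^2+T^{-1/15}$. For any fixed leakage and noise amplitudes, the fraction of the record on which the marked set differs from the interval of passage through the tongue tends to zero in probability. For an uncoupled oscillator, with probability tending to one, no window is marked and all $V_I(0)$ agree to within $O(T^{-1/14})$.*

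If the sweep enters the tongue, Eq. (23) and the estimate inside it give $\min_IV_I(0)=\sigma^2+O(T^{-1/7})$. This minimum can then replace an unknown $\sigma^2$ in the marking rule.

## V. CONCLUSION

A wavelet phase that follows the driving frequency can result from leakage alone. The autocovariance that remains after the best chirp is removed separates leakage from action on the oscillator. It can be obtained from one record, with an unknown sweep and unknown leakage of any fixed strength.

For noisy oscillators, its changes are estimated with error of order $(1+\sigma^2)/\sqrt T$, and detection is possible up to noise amplitudes of order $T^{1/4}$, apart from a logarithm. Recording the force improves neither order when the leakage is unknown. For phase oscillators the method detects every $n:m$ tongue, and in the noise-free case it locates the tongue under conditions (22).

These guarantees concern slow, smooth, deterministic sweeps of an otherwise stationary system. The constants in Sec. III deteriorate as $D\to0$, and we do not obtain a bound uniform between the noisy and noise-free cases. The method has not been tested on numerical or experimental data, so the record length needed in practice remains to be determined.
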